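# Sign and total positivity of (k, n−k) Green's functions without disconjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a disconjugate operator $L$ of order $n$, Cabada and Saavedra determined the parameters $M$ for which the $(k,n-k)$ Green's function of $L+M$ has constant sign. We strengthen both the conclusion and the hypothesis. For every $p$, we determine the exact interval on which the Green's function is, up to sign, totally nonnegative of order $p$; their theorem is the case $p=1$. We replace disconjugacy by a condition on the $(j,n-j)$ problems with $|j-k|\le p+1$ only. This condition holds for operators such that no $L+M$ is disconjugate, and in some cases we show that it is necessary. We also characterize, with no hypothesis on $L$, total nonnegativity of order $p$ on all subintervals.

## 1. Introduction

### Notation

Let $n\ge3$, and let
$$Lu=u^{(n)}+a_1u^{(n-1)}+\dots+a_nu$$
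have real continuous coefficients on an interval $I$. For $J=[\alpha,\beta]\subset I$ and $0\le j\le n$, let $X_j(J)$ consist of the $u\in C^n(J)$ with a zero of order at least $j$ at $\alpha$ and of order at least $n-j$ at $\beta$.

Let $\gamma$ be a column vector whose entries form a fundamental system of $Lu=0$ with positive Wronskian. Put
$$W_j(J)=W_j(\alpha,\beta)=\det\big(\gamma(\alpha),\dots,\gamma^{(j-1)}(\alpha),\gamma(\beta),\dots,\gamma^{(n-j-1)}(\beta)\big).$$
Then $W_j(J)\neq0$ exactly when $L$ is invertible on $X_j(J)$, that is, when the Green's function $G_j^J$ exists. We always have $W_0,W_n>0$. If $W_j$ vanishes on no subinterval, it is positive on all of them (see §2). In particular, if $L$ is *disconjugate*, meaning that no nontrivial solution has $n$ zeros counted with multiplicity, then all the $W_j$ are positive.

Write
$$\varepsilon_j=(-1)^{n-j},\qquad K_j^J=\varepsilon_jG_j^J .$$
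A *weight* is a positive continuous function $w$. An extra subscript $M$, as in $K_{j,M}^J$ or $W_{j,M}$, refers to the operator $L+Mw$.

A kernel $K$ is $TN_p$ if $\det(K(t_i,s_l))_{i,l=1}^r\ge0$ whenever $r\le p$, $t_1<\dots<t_r$ and $s_1<\dots<s_r$. Thus $TN_1$ means $K\ge0$.

For compact $I$, let $\mu_j$ be the least positive eigenvalue of
$$\varepsilon_jLu=\mu wu,\qquad u\in X_j(I),$$
with $\mu_j=\infty$ if there is none.

### Known results

For disconjugate $L$ and $w=1$, Cabada and Saavedra [1] proved that
$$K_{k,M}^I\ge0\iff-\mu_k<\varepsilon_kM\le\min(\mu_{k-1},\mu_{k+1}).\tag{1}$$
They gave an example showing that the hypothesis cannot simply be deleted. In [2] they proved that $L+M$ is disconjugate if and only if $\varepsilon_jM>-\mu_j$ for all $j$. In [3] they extended (1) to other boundary conditions, under a hypothesis that implies disconjugacy. Derivatives of Green's functions are treated in [4]. Labovskiy [8] proved the analogue of (1) for $u^{(n)}$ perturbed by a positive functional term.

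Sufficient conditions for constant sign under partial forms of disconjugacy are due to Peterson [10] and Ridenhour [12]; see also Nehari [9] and Elias [5]. For disconjugate operators, total nonnegativity of all orders is classical; see [6]. Stepanov [13] gave criteria for strong sign-regularity and the Gantmacher–Krein oscillation property.

### New results

Throughout, $1\le k\le n-1$ and $p\ge1$.

**Definition.** $L$ satisfies $H(k,p)$ on $I$ if, for all compact $J\subset I$ and all $j\in\{0,\dots,n\}$,
$$W_j(J)>0\ \text{ when }|j-k|<p,\qquad W_j(J)\ge0\ \text{ when }|j-k|=p.$$

**Theorem 1.** *Let $L$ satisfy $H(k,p+1)$ on $I=[a,b]$, let $w$ be a weight, and put*
$$S=\{j:\ 1\le j\le n-1,\ |j-k|\le p\}.$$
*Then $\mu_j<\infty$ for $j\in S$, and the following are equivalent for real $M$.*

*(a) $K_{k,M}^I$ exists and is $TN_p$.*

*(b) $\varepsilon_kM>-\mu_k$, and $\varepsilon_jM\ge-\mu_j$ for all $j\in S\setminus\{k\}$.*

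*(c) $K_{k,M}^J$ exists and is $TN_p$ for every compact interval $J\subset I$.*

For $p=1$ this gives (1) under a condition on at most five of the determinants $W_j$, whatever the order $n$. For $p\ge2$ the result is, to my knowledge, new even for $Lu=u^{(n)}$. For disconjugate $L$ it gives a nested family of intervals, running from the constant-sign interval of [1] down to the disconjugacy interval of [2], up to endpoints.

For example, take $u^{(8)}+Mu$ on $[0,1]$ and $k=1$. The values computed in [1] are $\mu_j^{1/8}\approx11.28,\ 9.06,\ 8.10,\ 7.82$ for $j=1,2,3,4$. The exact ranges for $TN_1$, $TN_2$ and $TN_3$ are therefore $[-\mu_2,\mu_1)$, $[-\mu_2,\mu_3]$ and $[-\mu_4,\mu_3]$.

The second theorem assumes nothing about $L$.

**Theorem 2.** *Let $I$ be open. Then $K_k^J$ exists and is $TN_p$ for every compact interval $J\subset I$ if and only if $L$ satisfies $H(k,p)$ on $I$.*

The "if" part for $p=1$ is a result of the type found in [10, 12], and I claim no novelty for that case.

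The third theorem shows that our hypothesis is strictly weaker than that of [1], and limits how much further it can be weakened.

**Theorem 3.**

*(i) Let $\max(k,n-k)\ge p+4$. There are a constant-coefficient operator $L$ and a compact interval on which $H(k,p+1)$ holds, but $L+M$ is disconjugate for no real $M$. For $n=5$, $k=4$, $p=1$, the same is true of $u^{(5)}-4u''+3u'$ on $[0,20]$.*

*(ii) Let $I$ be compact, with $W_{k-1}(I),W_k(I),W_{k+1}(I)>0$. Suppose that $k<n/2$ and $W_{k+2}(I)<0$, or that $k>n/2$ and $W_{k-2}(I)<0$. Then (1) fails for some weight.*

In particular, suppose that $\min(k,n-k)\le2$, that $k\ne n/2$, and that $W_{k-1},W_k,W_{k+1}>0$ on all subintervals. Then (1) holds for all subintervals and all weights **if and only if** $H(k,2)$ holds. I do not claim necessity of the full hypothesis in the other cases.

The proofs adapt two classical ideas: Fekete's reduction to solid minors (see [11]) and Hadamard's variation of the domain.

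## 2. Preliminaries

"Solution" means a solution of $Lu=0$ on $I$, unless stated otherwise.

Reflecting the interval, and multiplying the operator by $(-1)^n$ to keep it monic, exchanges $j$ with $n-j$ and reflects the kernel $K$. We use this symmetry freely.

Using divided differences, define
$$\Delta(x_1,\dots,x_n)=\det\big(\gamma[x_1],\gamma[x_1,x_2],\dots,\gamma[x_1,\dots,x_n]\big).$$
This function is continuous on $I^n$. It is a positive multiple of:

- $\det(\gamma(x_1),\dots,\gamma(x_n))$, when $x_1<\dots<x_n$;
- $W_j(\alpha,\beta)$, when the first $j$ arguments equal $\alpha$ and the others equal $\beta>\alpha$;
- the Wronskian, when all arguments coincide.

Hence, within a compact interval, all $W_j$ are positive on sufficiently short subintervals. By connectedness, a $W_j$ that never vanishes is always positive.

Fix $1\le j\le n-1$, put $m=n-j$, and let $J=[\alpha,\beta]$ satisfy $W_j(J)\ne0$. Write $K=K_j^J$.

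Let $C(\cdot,s)$ be the solution with a zero of order $n-1$ at $s$ and $(n-1)$-st derivative $1$ there. Put $C_+(t,s)=C(t,s)\mathbf 1_{t\ge s}$. Let $h_0,\dots,h_{m-1}$ be the solutions that vanish to order at least $j$ at $\alpha$ and satisfy $h_i^{(l)}(\beta)=\delta_{il}$ for $l<m$. Then $K=K^-$ for $t\le s$ and $K=K^+$ for $t\ge s$, where
$$K^-(t,s)=-\varepsilon_j\sum_{i=0}^{m-1}\partial_t^iC(\beta,s)\,h_i(t),\qquad K^+=K^-+\varepsilon_jC.\tag{2}$$
Moreover,
$$\partial_t^iC(\beta,s)\sim\frac{(\beta-s)^{n-1-i}}{(n-1-i)!}\qquad(\beta-s\to0,\ \ 0\le i\le n-1).\tag{3}$$

Put $U=(-1)^{m-1}h_{m-1}$. Let $V$ be the solution with a zero of order $j-1$ at $\alpha$, with $V^{(j-1)}(\alpha)=1$, and with a zero of order at least $m$ at $\beta$. Cramer's rule gives
$$c_+:=U^{(j)}(\alpha)=\frac{W_{j+1}}{W_j},\qquad c_-:=(-1)^mV^{(m)}(\beta)=\frac{W_{j-1}}{W_j}.$$
Also put
$$E(s)=(-1)^m\partial_t^mK^+(\beta,s),\qquad F(s)=\partial_t^jK^-(\alpha,s).$$
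By (2) and (3),
$$\lim_{s\uparrow\beta}\frac{j!\,K(t,s)}{(\beta-s)^j}=U(t)\qquad(\alpha\le t<\beta).\tag{4}$$
Reflection gives the analogous formula for $V$. Consequently,
$$K\ge0\text{ on }J^2\ \Longrightarrow\ U,V,E,F\ge0\text{ on }J,\ \text{ and }c_\pm\ge0.\tag{5}$$

Where $W_j\ne0$, the solutions $K^\pm(\cdot,s)$, $U$ and $V$ depend in a $C^1$ way on $(\alpha,\beta)$, and
$$\partial_\beta K^\pm(t,s)=U(t)E(s),\qquad\partial_\alpha K^\pm(t,s)=-V(t)F(s),\tag{6}$$
$$\partial_\alpha U=-c_+V,\quad\partial_\beta V=c_-U,\qquad\partial_\alpha E=-c_-F,\quad\partial_\beta F=c_+E.\tag{7}$$

To check these, note that $K^+-K^-$ does not depend on $(\alpha,\beta)$. Differentiating the boundary conditions shows that $\partial_\beta K^\pm(\cdot,s)$ is a solution vanishing to order at least $j$ at $\alpha$ and at least $m-1$ at $\beta$. Its $(m-1)$-st derivative at $\beta$ is $-\partial_t^mK^+(\beta,s)$. This gives the first formula in (6). The formulas for $\partial_\alpha K^\pm$, $\partial_\alpha U$ and $\partial_\beta V$ follow in the same way. The last two follow by differentiating (6) in $t$.

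## 3. A local Fekete lemma and its consequence

Write $[R|Q]$ for the minor of a matrix with row set $R$ and column set $Q$, both taken in increasing order. It is *solid* if $R$ and $Q$ each consist of consecutive integers; its *offset* is then $\min Q-\min R$.

**Lemma 4.** *If all solid minors of an $N\times N$ matrix with offset in $[-p,p]$ are positive, then all its minors of order at least $N-p$ are positive.*

*Proof.* Call a minor of order $r$ *admissible* if $R\cup Q$ lies in a set of $r+p$ consecutive integers. It suffices to show that admissible minors are positive. Solid admissible minors are positive by hypothesis.

A *gap* of a set is a missing integer between its minimum and its maximum. We use induction on the total number of gaps of $R$ and $Q$ and, when this number is fixed, on $r$. Write $R=\{i_1<\dots<i_r\}$ and $Q=\{l_1<\dots<l_r\}$, and use $+$ and $-$ for adding and deleting indices.

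*Case 1: $R$ has a gap $g$ and $Q$ has a gap $h$.* Put $R'=R+g-i_r$ and $Q'=Q+h-l_r$. The Desnanot–Jacobi identity gives
$$[R|Q]\,[R'|Q']=[R|Q']\,[R'|Q]+[R+g|Q+h]\,[R-i_r|Q-l_r].$$
All these minors are admissible; for the last one, the largest element of $R\cup Q$ has been removed. The five minors other than $[R|Q]$ precede it in the induction. Hence $[R|Q]>0$.

*Case 2: only one set has a gap.* By transposition, assume that $R$ has none and that $Q$ has a gap $h$. Let $R^-$ be $R$ with any one element deleted. The three-term identity used in Fekete's lemma (see [11, Chapters 1–2]) reads
$$[R|Q]\,[R^-|Q+h-l_1-l_r]=[R|Q+h-l_1]\,[R^-|Q-l_r]+[R|Q+h-l_r]\,[R^-|Q-l_1].$$
If $l_1<i_1$, take $R^-=R-i_r$. Otherwise $l_r>i_r$, and we take $R^-=R-i_1$.

With this choice, each minor of order $r-1$ in the identity avoids either the smallest or the largest element of $R\cup Q$. So all the minors are admissible. Again the other five precede $[R|Q]$ in the induction, and $[R|Q]>0$. ∎

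**Proposition 5.** *Suppose that $W_j>0$ on all subintervals of $[a,b]$, for all $j\in\{0,\dots,n\}$ with $|j-k|\le p$. Then $K_k^{[a,b]}$ is $TN_p$.*

*Proof.* **Step 1: an exact discretization.** Take the uniform grid $a=x_1<\dots<x_{N+n}=b$. For a set $Q$ of $n$ indices, put $\langle Q\rangle=\det(\gamma(x_l))_{l\in Q}$.

For each $j$ in the hypothesis, $\Delta$ is positive on the compact set of points $(\alpha,\dots,\alpha,\beta,\dots,\beta)$ with $j$ copies of $\alpha$ and $a\le\alpha\le\beta\le b$. By uniform continuity, for large $N$ we have $\langle Q\rangle>0$ in both of the following cases:

- $Q$ is a block of $j$ consecutive indices followed by a block of $n-j$ consecutive indices, with $|j-k|\le p$;
- $Q$ lies within $n+1$ consecutive indices.

For $1\le i\le N$, put $b_{il}=\langle\{i,\dots,i+n\}-l\rangle>0$ if $i\le l\le i+n$, and $b_{il}=0$ otherwise. By Laplace expansion, the functionals
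$$\Lambda_iu=\sum_l(-1)^{n+i+l}b_{il}\,u(x_l)$$
annihilate all solutions.

**Step 2: the minors.** Fix rows $R=\{i,\dots,i+r-1\}$, and let $T=\{i,\dots,i+r+n-1\}$. The functionals $\Lambda_{i'}$, $i'\in R$, are independent. So in $\mathbb R^T$ they span the orthogonal complement of the row space of $(\gamma(x_l))_{l\in T}$.

Complementary Plücker coordinates of orthogonal complements are proportional, up to the signs $(-1)^{\sum_{l\in Q}l}$. These signs cancel those in $\Lambda_{i'}$. Thus the minors of $(b_{il})$ satisfy
$$[R|Q]=\kappa\,\langle T\setminus Q\rangle\qquad(Q\subset T,\ |Q|=r),$$
with $\kappa$ independent of $Q$. The choice $Q=R$ gives a triangular matrix with positive diagonal, so $\kappa>0$.

Let $B=(b_{i,l+k})_{i,l=1}^N$. We have shown that its solid minors of offset $d$ are positive when $|d|\le p$ and $-k\le d\le n-k$. In particular $\det B>0$.

The entries of $B$ vanish outside the band $-k\le l-i\le n-k$. If some offsets in $[-p,p]$ lie outside this band, fill those diagonals one at a time, working outwards, with small positive constants. At each stage the solid minors of the new offset are triangular with positive diagonal. Those already positive remain so if the constant is small enough.

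So $B$ is a limit of matrices satisfying the hypothesis of Lemma 4, and its minors of order at least $N-p$ are nonnegative. By Jacobi's formula for the minors of an inverse, the matrix
$$Z_{li}=(-1)^{l+i}(B^{-1})_{li}$$
is $TN_p$. Every grid function $u$ vanishing at the first $k$ and the last $n-k$ nodes satisfies
$$\varepsilon_ku(x_{l+k})=\sum_iZ_{li}\,\Lambda_iu.\tag{8}$$

**Step 3: the limit.** Let $y_i$ be the solution that vanishes at $x_{i+1},\dots,x_{i+n-1}$ and has $y_i[x_{i+1},\dots,x_{i+n}]=1/(n-1)!$. Then $y_i(x_{i+n})>0$. Let $v_i$ be the solution that vanishes at the first $k$ nodes and agrees with $y_i$ at the last $n-k$. Put
$$u_i(x_l)=\mathbf 1_{l>i}\,y_i(x_l)-v_i(x_l).$$
Formula (8) applies to $u_i$, and $\Lambda_{i'}u_i=\delta_{ii'}\,b_{i,i+n}\,y_i(x_{i+n})$. Hence the matrix $(\varepsilon_ku_i(x_{l+k}))_{l,i}$ is $Z$ times a positive diagonal matrix, and is $TN_p$.

Now let $N\to\infty$ with $x_i\to s$ and $x_{l+k}\to t$. Written with divided differences, the linear systems defining $y_i$ and $v_i$ converge to nonsingular Hermite systems; for $v_i$ this uses $W_k(a,b)\ne0$. Thus $y_i\to C(\cdot,s)$, and $\varepsilon_ku_i(x_{l+k})\to K_k^{[a,b]}(t,s)$ by (2). Every minor of the kernel of order at most $p$ is therefore a limit of nonnegative numbers. ∎

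## 4. Monotonicity and principal eigenvalues

In this section $1\le j\le n-1$ and $m=n-j$.

**Lemma 6.** *If $H(j,1)$ holds on a compact interval $I$, then $0\le K_j^J\le K_j^I$ on $J^2$ for every compact interval $J\subset I$.*

*Proof.* By §2 and Proposition 5, there is $\ell_0>0$ such that $K_j^J\ge0$ whenever $|J|\le\ell_0$. So the conclusion of (5) holds on these intervals.

Fix $z\in I$. Let $(X,Y)$ be either $(U(z),V(z))$ or $(E(z),F(z))$, regarded as functions of $(\alpha,\beta)$ with $\alpha\le z\le\beta$ and $\alpha<\beta$. By (7),
$$\partial_\alpha X=-cY,\qquad\partial_\beta Y=c'X.$$
Here $c,c'\ge0$, and both are bounded by a constant $C_0$ for $\beta-\alpha\ge\ell_0$.

We have $X=0$ when $\alpha=z$, and $Y=0$ when $\beta=z$. For $U,V$ these are boundary conditions. For $E,F$ they follow from $K^+(\cdot,\alpha)\equiv0$ and $K^-(\cdot,\beta)\equiv0$.

Let $\Phi(\ell)$ be the supremum of $\max(0,-X,-Y)$ over $\beta-\alpha\le\ell$. It is finite, and it vanishes for $\ell\le\ell_0$. If $\beta-\alpha>\ell_0$, put $\alpha_0=\min(z,\beta-\ell_0)$. Then $X(\alpha_0,\beta)\ge0$, so
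$$X(\alpha,\beta)\ge\int_\alpha^{\alpha_0}(cY)(x,\beta)\,dx\ge-C_0\int_{\ell_0}^{\beta-\alpha}\Phi.$$
The same bound holds for $Y$. Thus $\Phi(\ell)\le C_0\int_{\ell_0}^\ell\Phi$, and $\Phi=0$ by Gronwall's inequality.

So $U,V,E,F\ge0$ on every subinterval. By (6), $K(t,s)$ does not decrease as the interval grows. It vanishes when $\beta=\max(t,s)$, and the lemma follows. ∎

Put $\rho(t)=(t-\alpha)^j(\beta-t)^m$. Write $f\asymp\rho$ if $c\rho\le f\le c'\rho$ on $J$ for some constants $c,c'>0$.

**Lemma 7.** *Suppose that $K=K_j^J$ exists and is nonnegative. Define $Af=\int_JK(\cdot,s)w(s)f(s)\,ds$ on $C(J)$. Its spectral radius $r(A)$ is positive, and $\mu=1/r(A)$ has the following properties.*

*(i) $\mu$ is an eigenvalue of least modulus of $\varepsilon_jLu=\mu wu$ in $X_j(J)$, with an eigenfunction $\varphi\asymp\rho$.*

*(ii) If $0<\lambda\le\mu$, then $\varepsilon_jLu=\lambda wu$ has no nontrivial solution in $X_{j+1}(J)$ or in $X_{j-1}(J)$.*

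*(iii) If $K_{j,M}^J$ also exists and is nonnegative, then $\mu+\varepsilon_jM>0$, and this is the corresponding number for $L+Mw$.*

*Proof.* For every $f$, the quotient $Af/\rho$ extends continuously to $J$. Its endpoint values are positive multiples of $\int Fwf$ and $\int Ewf$. Since $\rho=A(\varepsilon_jL\rho/w)$, none of the nonnegative continuous functions $E$, $F$ and $K(t,\cdot)$, $\alpha<t<\beta$, vanishes identically. Therefore
$$f\ge0\text{ with finitely many zeros}\ \Longrightarrow\ Af\asymp\rho.\tag{9}$$

(i) By (9), $A\rho\ge c\rho$ with $c>0$, so $r(A)>0$. The Krein–Rutman theorem [7] says that a compact positive operator on $C(J)$ with positive spectral radius has that radius as an eigenvalue, with a nonnegative eigenfunction. This eigenfunction $\varphi$ is a nontrivial solution of a linear differential equation, so it has finitely many zeros. Now (9) gives $\varphi\asymp\rho$.

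(ii) By reflection it suffices to treat a nontrivial $u\in X_{j+1}(J)$. After changing the sign of $u$ if necessary, $u-\theta U\in X_j(J)$ for some $\theta\ge0$. Thus
$$u=\theta U+\lambda Au,$$
and $U\ge0$ by (5).

If $\lambda<\mu$, the Neumann series gives $u\ge0$. Then (9) gives $u\ge c\rho$ with $c>0$, contradicting $u^{(j)}(\alpha)=0$.

If $\lambda=\mu$, then $u\ge\mu Au\ge-c'\varphi$ for some $c'$. Let $\tau$ be the least real number with $v=u+\tau\varphi\ge0$. Then $v=\theta U+\mu Av$, and $v$ solves the same differential equation as $u$. If $v\not\equiv0$, then (9) gives $v\ge c\varphi$ with $c>0$, contradicting minimality. Hence $u=-\tau\varphi$. Since $u^{(j)}(\alpha)=0\ne\varphi^{(j)}(\alpha)$, we get $u=0$, a contradiction.

(iii) Let $A_M$ be the corresponding operator for $L+Mw$. Then $\varphi=(\mu+\varepsilon_jM)A_M\varphi$, so $\mu+\varepsilon_jM>0$. By (i), $A_M$ has an eigenfunction $\psi$ for $r(A_M)$ with $c\varphi\le\psi\le c'\varphi$. Applying powers of $A_M$ to these inequalities shows that the two eigenvalues coincide. ∎

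**Corollary 8.** *Let $H(j,1)$ hold on a compact interval $I$. Then $\mu_j<\infty$, and for every compact interval $J\subset I$:*

*(i) $W_{j,M}(J)\ne0$ if $|M|<\mu_j$;*

*(ii) $W_{j\pm1,M}(J)\ne0$ if $0<-\varepsilon_jM\le\mu_j$.*

*Proof.* By Lemma 6, the spectral radius of $A$ on $J$ is at most that on $I$. Apply Lemma 7 on $J$. ∎

## 5. Moving boundary conditions from one end to the other

**Lemma 9.** *Let $K_k^J$ be $TN_p$. If $1\le j\le n-1$, $|j-k|<p$ and $W_j(J)\ne0$, then $K_j^J\ge0$.*

*Proof.* The case $j=k$ is trivial, so by reflection assume $j=k+r$ with $1\le r<p$. Use the notation of §2 for the index $k$, so that $K=K_k^J$ and $m=n-k$. Fix $t,s\in(\alpha,\beta)$. For small $\eta>0$, put $t_l=\alpha+l\eta$ and $s_l=\beta-l\eta$ for $1\le l\le r$. By (2) and (3),
$$K^-(\cdot,s_l)=-\varepsilon_k\sum_{i=1}^m\eta^{k+i-1}\Big(\frac{l^{k+i-1}}{(k+i-1)!}+o(1)\Big)h_{m-i}.$$
The matrix $(l^{k+i-1})_{l,i=1}^r$ is invertible. So the span of these $r$ functions has a basis $g_{i,\eta}=h_{m-i}+O(\eta)$, $1\le i\le r$.

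We seek $u_\eta=K(\cdot,s)-\sum_id_i\,g_{i,\eta}$ vanishing at $t_1,\dots,t_r$. These conditions are equivalent to
$$u_\eta[\underbrace{\alpha,\dots,\alpha}_{k},t_1,\dots,t_l]=0\qquad(1\le l\le r).$$
As $\eta\to0$, the matrix of this system tends to $\big(h_{m-i}^{(k+l-1)}(\alpha)/(k+l-1)!\big)$. The limit is invertible, since a nonzero kernel vector would give a nontrivial solution in $X_{k+r}(J)$.

Hence $u_\eta$ exists uniquely for small $\eta$, and converges to a function $u_0$. This function satisfies the boundary conditions of $X_{k+r}(J)$ and differs from $\varepsilon_kC_+(\cdot,s)$ by a solution. Therefore $u_0=(-1)^rK_{k+r}^J(\cdot,s)$.

The Schur complement formula gives
$$(-1)^ru_\eta(t)=\frac{\det K\begin{pmatrix}t_1,\dots,t_r,t\\ s,s_r,\dots,s_1\end{pmatrix}}{\det K\begin{pmatrix}t_1,\dots,t_r\\ s_r,\dots,s_1\end{pmatrix}}.$$
The denominator is nonzero because the system is nonsingular. For small $\eta$ all the point lists are increasing, so the quotient is nonnegative. Let $\eta\to0$. ∎

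## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

The condition $H(k,p+1)$ implies $H(j,1)$ for every $j\in S$. So Lemmas 6 and 7 and Corollary 8 apply to all these indices. In particular $\mu_j<\infty$.

**(b)⇒(c).** We claim that if $j\in S$ and $\varepsilon_jM>-\mu_j$, then $W_{j,M}$ vanishes on no subinterval.

If $\varepsilon_jM\le0$, this is Corollary 8(i). If $\varepsilon_jM>0$, choose $i\in S$ with $|i-j|=1$, which is possible because $n\ge3$. Then $0<-\varepsilon_iM\le\mu_i$ by (b), and Corollary 8(ii) proves the claim.

In particular $K_{k,M}^J$ exists for every $J$. For $0\le\theta<1$, the number $\theta M$ satisfies all the inequalities in (b) strictly. So $W_{j,\theta M}>0$ on all subintervals, for all $j\in S$. By Proposition 5, $K_{k,\theta M}^J$ is $TN_p$. Let $\theta\to1$.

**(c)⇒(a)** is trivial.

**(a)⇒(b).** Lemma 7(iii) gives $\varepsilon_kM>-\mu_k$. By reflection it suffices to prove the remaining inequalities for indices above $k$, and we do so by induction.

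Let $j\ge k$ and $j+1\in S$, and assume the inequalities for $k,\dots,j$. The inequality for $j+1$ reads $\varepsilon_jM\le\mu_{j+1}$. Suppose instead that $\varepsilon_jM>\mu_{j+1}$.

First, $W_{j,M}(I)\ne0$. For $j=k$ this is part of (a). For $j>k$, the induction hypothesis gives $0<-\varepsilon_{j-1}M\le\mu_{j-1}$, and Corollary 8(ii) applies.

Since $j-k<p$, Lemma 9 now gives $K_{j,M}^I\ge0$. By Lemma 7(iii), the number $\mu$ for $L+Mw$ on $X_j(I)$ is $\mu_j+\varepsilon_jM$. Apply Lemma 7(ii) to $L+Mw$ with
$$\lambda=\varepsilon_jM-\mu_{j+1}\in(0,\ \mu_j+\varepsilon_jM).$$
It shows that $\varepsilon_j(L+Mw)u=\lambda wu$ has no nontrivial solution in $X_{j+1}(I)$. But this equation is $\varepsilon_{j+1}Lu=\mu_{j+1}wu$, which has one. This contradiction completes the induction. ∎

### Proof of Theorem 2

**Sufficiency.** Work on a compact interval $J\subset I$ with $w=1$. The condition $H(k,p)$ implies $H(j,1)$ whenever $1\le j\le n-1$ and $|j-k|<p$.

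Take $M$ small with $\varepsilon_{k+p}M>0$. By Corollary 8(i), $W_{j,M}>0$ on all subintervals of $J$ for these $j$. Corollary 8(ii), applied to $k\pm(p-1)$, gives the same for $j=k\pm p$ whenever this index lies in $\{1,\dots,n-1\}$. So $K_{k,M}^J$ is $TN_p$ by Proposition 5. Let $M\to0$.

**Necessity.** Fix $j$ with $1\le j\le n-1$ and $|j-k|<p$, and put $m=n-j$. By Lemma 9, $K_j^J\ge0$ whenever it exists. It suffices to show that $W_j$ never vanishes, since then $W_j>0$, and $W_{j\pm1}\ge0$ by (5).

Suppose that $W_j(\alpha,\beta)=0$. Up to a nonzero constant, $x\mapsto W_j(\alpha,x)$ is the Wronskian of a basis of the solutions vanishing to order at least $j$ at $\alpha$. Choose this basis with distinct orders of vanishing $\nu_1<\dots<\nu_m\le n-1$ at $\beta$. By Taylor's formula and the Vandermonde determinant, the Wronskian is asymptotic to
$$c\,(x-\beta)^{\sum\nu_i-m(m-1)/2},\qquad c\ne0.$$
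Since $I$ is open, there is therefore $\beta'>\beta$ in $I$ with $W_j(\alpha,x)\ne0$ for $\beta<x\le\beta'$.

For these $x$, (5) and (6) give
$$0\le K_j^{[\alpha,x]}\le K_j^{[\alpha,\beta']}\quad\text{on }[\alpha,x]^2.$$
Given $f\in C[\alpha,\beta']$, let $u_x$ solve $Lu=f$ on $[\alpha,\beta']$ with the boundary conditions of $X_j([\alpha,x])$. The $u_x$ are uniformly bounded on $[\alpha,\beta]$, and hence bounded in the $n$-dimensional affine space $\{u:Lu=f\}$. As $x\downarrow\beta$, a subsequence converges in $C^n$. Its limit satisfies $Lu=f$ and the boundary conditions of $X_j([\alpha,\beta])$.

Thus $L:X_j([\alpha,\beta])\to C[\alpha,\beta]$ is onto. It has Fredholm index zero, so it is injective. This contradicts $W_j(\alpha,\beta)=0$. ∎

## 7. Proof of Theorem 3

Write $D=d/dt$.

### Part (i)

We first record an obstruction to disconjugacy. Let $P$ be a real monic polynomial of degree $n$, and suppose that $P'$ or $P''$ has a zero with imaginary part $\omega_0>0$. By the Gauss–Lucas theorem, for every real $M$ the polynomial $P+M$ has a zero $\sigma+i\omega$ with $\omega\ge\omega_0$. The function $e^{\sigma t}\sin\omega t$ then shows that
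$$P(D)+M\text{ is not disconjugate on }[0,(n-1)\pi/\omega_0]\text{ for any real }M.\tag{10}$$

**The general family.** Since $\max(k,n-k)\ge p+4$, we can choose $q\in\{1,\dots,n-2\}$ so that both $q$ and $q+1$ are at distance greater than $p+1$ from $k$. Put
$$P_\delta(z)=z(z^2+\delta^2)\prod_{l=1}^{q-1}(z+l)\prod_{l=1}^{n-q-2}(z-l).$$
As $\delta\to0$, $\delta^{-2}P_\delta'(\delta z)$ tends to a nonzero multiple of $3z^2+1$. By Hurwitz's theorem, (10) applies for small $\delta>0$. It remains to show, for $1\le j\le n-1$ with $j\notin\{q,q+1\}$, that $W_j$ vanishes on no interval once $\delta$ is small.

Let $\mathcal A_\delta$ be the companion matrix and $m=n-j$. Then $W_j(\alpha,\alpha+x)\ne0$ if and only if the upper right $m\times m$ minor $f_\delta(x)$ of $e^{x\mathcal A_\delta}$ is nonzero. This minor is an entry of $\exp(x\mathcal A_\delta^{[m]})$, where $\mathcal A_\delta^{[m]}$ is the additive compound matrix. Its eigenvalues are the sums of $m$ roots of $P_\delta$.

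For our values of $j$, the $m$-th largest root of $P_0$ exceeds the next one by $1$. So the largest eigenvalue of $\mathcal A_0^{[m]}$ is algebraically simple and exceeds all the others by at least $1$. Hence, uniformly for small $\delta$,
$$e^{-\sigma_\delta x}f_\delta(x)=\kappa_\delta+O(e^{-x/2})\qquad(x\to\infty),$$
with $\sigma_\delta$ and $\kappa_\delta$ continuous in $\delta$.

Factor $P_0=P_+P_-$, where $P_+$ contains the $m$ largest roots. Take fundamental systems of $P_+(D)$ and $P_-(D)$. By the Cauchy–Binet and Jacobi formulas, $\pm\kappa_0$ is the product of their Wronskians at $0$ divided by the Wronskian of their union. So $\kappa_0\ne0$.

Thus there is $x_0$ such that $f_\delta(x)\ne0$ for all $x\ge x_0$ and all small $\delta$. For lengths at most $x_0$, note that $P_0$ has real roots, so $P_0(D)$ is disconjugate. Hence $\Delta(0,\dots,0,x,\dots,x)>0$ for $0\le x\le x_0$ when $\delta=0$. By compactness this persists for small $\delta$.

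**The fifth-order example.** Here
$$P(z)=z^5-4z^2+3z=z(z-1)^2(z^2+2z+3).$$
The polynomial $P''=20z^3-8$ has a zero with imaginary part $\frac{\sqrt3}{2}(2/5)^{1/3}>\pi/5$. So (10) rules out disconjugacy on $[0,20]$. To verify $H(4,2)$, we show that $W_4$, $W_3$ and $W_2$ never vanish. Norms are in $L^2(\alpha,\beta)$.

- The function $C(t,0)$ is the convolution of $te^t$ with $2^{-1/2}\int_0^te^{-s}\sin(\sqrt2s)\,ds$. Both are positive for $t>0$, so $W_4\ne0$.

- If $u\in X_3$ and $Lu=0$, then $0=\int uLu=\frac12u''(\beta)^2+4\|u'\|^2$. So $u=0$.

- If $u\in X_2$ and $Lu=0$, put $v=e^{2t/3}u\in X_2$. Then
$$0=\int v\,P(D-\tfrac23)v=-\tfrac12v''(\alpha)^2-\tfrac{10}3\|v''\|^2+\tfrac{188}{27}\|v'\|^2-\tfrac{950}{243}\|v\|^2.$$
We have $\|v'\|^2\le\|v\|\,\|v''\|$ and
$$\Big(\frac{188}{27}\Big)^2=\frac{35344}{729}<\frac{38000}{729}=4\cdot\frac{10}3\cdot\frac{950}{243}.$$
This forces $v=0$.

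### Part (ii)

By reflection, assume that $k<n/2$ and $W_{k+2}(I)<0$, where $I=[a,b]$.

Let $j=k\pm1$ with $j\ge1$. Integrate (6) with respect to the right endpoint $x$, from $c$ to $b$. By (2) and (3), as $c\uparrow b$,
$$K_j^I(c,c)\sim\int_c^b\frac{(x-c)^{n-j-1}}{(n-j-1)!}\,\frac{(x-c)^{j-1}}{(j-1)!}\,dx=\binom{n-2}{j-1}\frac{(b-c)^{n-1}}{(n-1)!}.$$
Since $k<n/2$, we have $\binom{n-2}{k}>\binom{n-2}{k-2}$. So for $c$ near $b$,
$$K_{k+1}^I(c,c)>|K_{k-1}^I(c,c)|,\tag{11}$$
where the right side is read as $0$ if $k=1$.

For the index $k+1$, the function $U$ is positive just to the left of $b$. It is negative just to the right of $a$, because $c_+=W_{k+2}/W_{k+1}<0$. By (4), we can fix $c$ so that (11) holds and $K_{k+1}^I(\cdot,c)$ changes sign.

Take weights of integral $1$ concentrating at $c$. Since $n\ge3$, the map $s\mapsto K_j^I(\cdot,s)$ is continuous into $C^1(I)$. So the operators $f\mapsto\int K_j^I(\cdot,s)w(s)f(s)\,ds$ converge, in operator norm on $C^1(I)$, to $f\mapsto f(c)K_j^I(\cdot,c)$. The limit has rank one and trace $K_j^I(c,c)$.

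By (11) and the continuity of spectra and of simple eigenprojections, a sufficiently concentrated weight has two properties:

- $\mu_{k+1}<\mu_{k-1}$;
- the eigenfunction $\varphi\in X_{k+1}(I)$ for $\mu_{k+1}$ changes sign.

Put $M=\varepsilon_k\mu_{k+1}$. This satisfies the right side of (1). If $K_{k,M}^I$ does not exist, then (1) fails. If it does exist, then $\varphi$ is a nonzero multiple of the function $U$ for the operator $L+Mw$ and the index $k$. So $U$ changes sign, and by (4) so does $K_{k,M}^I$. Again (1) fails. ∎

**Remark.** Part (ii) applies to $L=D^4-D$ with $k=3$, which after rescaling is the operator in the counterexample of [1, §5]. Here $C(t,s)=\sum_{l\ge1}(t-s)^{3l}/(3l)!$, so $W_3>0$. The identity $\int uLu=\|u''\|^2$ on $X_2$ gives $W_2>0$. But $W_1(0,x)$ is a positive multiple of
$$3-e^{-x}-2e^{x/2}\cos(\sqrt3x/2),$$
which takes negative values. Thus, for $p=1$, the hypothesis $H(k,2)$ in Theorem 1 cannot be replaced by $H(k,1)$.
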